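# Flat and Crumpled Phases of Crystalline Membranes under Arbitrarily Weak Frame Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the phantom crystalline membrane in three dimensions whose energy consists of Gaussian springs of zero rest length and a normal–normal bending term of strength $\kappa$. Bowick, Catterall, Falcioni, Thorleifsson and Anagnostopoulos found numerically, on lattices of side $L\le128$, that this model generates its own elasticity and has a flat phase. We prove that a flat phase exists at finite $\kappa$, as $L\to\infty$, when the boundary carries an arbitrarily weak frame tension $\tau>0$. For large $\kappa$ the Flory exponent is exactly $\nu=1$ and the normals have long-range order. The projected area per node and the mean area modulus lie between positive constants that depend on neither $\kappa$ nor $\tau$. For small $\kappa$ the same tension produces no order, and $R_g^2$ is of order $\log L$. The model therefore has a sharp crumpling transition. Long-range order at exactly $\tau=0$ remains unproved, and we do not determine the anomalous exponents.

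## 1 Introduction

A crystalline membrane is a two-dimensional network of fixed connectivity that fluctuates in space [1]. Without self-avoidance it is expected to be crumpled when it bends easily and flat when it is stiff. The second possibility is surprising, since unconstrained unit spins with the same interaction as the surface normals cannot order in two dimensions.

The accepted explanation is the coupling of bending to in-plane elasticity [2]. It has been developed through the $\epsilon$-expansion [3], the $1/d$ expansion [4] and self-consistent screening [5]. Modern estimates of the bending exponent include $\eta\approx0.85$ from the nonperturbative renormalisation group [6] and $\eta=0.795(10)$ from simulation [7]; see [8] for a recent account. These calculations start from a sheet that already has a preferred metric, and they rest on expansions, truncations or finite lattices.

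The Gaussian spring model of Ambjørn, Durhuus and Jonsson [9] has no preferred metric. Its springs favour collapse to a point, and its bending energy does not depend on the overall scale. Bowick et al. [10] nevertheless observed a flat phase with $\nu=0.95(5)$. They argued that the cost of inverting a triangle acts as a hard core and so creates a rest length. Their calculation of the elastic constants, however, breaks down at zero rest length.

Little has been proved. The lack of a proof of the crumpling transition was noted in [11], and we know of no later proof for a membrane of fixed connectivity in three dimensions. The closest theorems [12, 13] establish orientational order in crystals with no transverse dimension. They assume a prescribed lattice spacing, hard constraints on the strain and a low temperature.

Here we prove the existence of both phases for the bulk Hamiltonian of [10]. Our one modification is a *frame tension*, conjugate to the projected area [14]. It depends only on the boundary nodes. Unlike a magnetic field, it leaves the transition sharp, because the area is quadratic in the coordinates and a crumpled sheet can resist it. The vanishing of the tension needed to open a surface was used as a numerical signal of the transition, for fluid surfaces, in [11]. Planar spring networks under such a tension were studied in [15].

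The main obstacle is that the in-plane fluctuations have no small parameter, however large $\kappa$ is. We avoid expanding in them. Instead we compare two ensembles, one coupled to the projected area and the other to the true area, and show that their free energies merge as $\kappa\to\infty$. This forces the two areas to agree, which excludes macroscopic folding.

Section 2 defines the model. Section 3 treats the crumpled side of the transition. Section 4 establishes the flat phase and its elasticity. Appendix A contains a cluster expansion, and Appendix B an entropy estimate for small triangles.

## 2 Model

We use the rhombic mesh of [10]. Its $N=L^2$ nodes are $\sigma\in\{0,\dots,L-1\}^2$, with links in the directions $(1,0)$, $(0,1)$ and $(1,-1)$. Each unit cell contains a lower and an upper triangle, giving $N_t=2(L-1)^2$ triangles, all oriented anticlockwise.

Node $\sigma$ has position $\mathbf x_\sigma\in\mathbb R^3$. Triangle $a$ has area $A_a$ and unit normal $\mathbf n_a$. The spring and bending energies are

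$$
S=\sum_{\langle\sigma\sigma'\rangle}|\mathbf x_\sigma-\mathbf x_{\sigma'}|^2,\qquad
B=\sum_{\langle ab\rangle}(1-\mathbf n_a\cdot\mathbf n_b)=\tfrac12\sum_{\langle ab\rangle}|\mathbf n_a-\mathbf n_b|^2 .
$$

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

### 2.1 Boundary Tension

The true and projected areas are

$$
A=\sum_aA_a,\qquad
P=\sum_aA_a\,\mathbf n_a\cdot\hat z=\tfrac12\sum_{\sigma\to\sigma'}(\mathbf x_\sigma\times\mathbf x_{\sigma'})\cdot\hat z .
$$

The last sum runs over the oriented boundary links, since interior links cancel. For $0\le\tau\le1$ we set

$$
\mathcal H=U+\kappa B,\qquad U=S-\tau P,\qquad Z_L(\kappa,\tau)=\int[d\mathbf x]\,e^{-\mathcal H}. \tag{1}
$$

The model of [10] is the case $\tau=0$. We remove translations by fixing $\mathbf x_{(0,0)}=0$. Fixing the centre of mass gives the same averages of translation-invariant quantities.

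The squared sides of a triangle sum to at least $4\sqrt3$ times its area, and a link belongs to at most two triangles. Hence

$$
|P|\le A\le\frac{S}{2\sqrt3},\qquad 0.7\,S\le U\le1.3\,S. \tag{2}
$$

The Hamiltonian is invariant under $\mathbf x\to-\mathbf x$. Every link vector therefore has mean zero, and any macroscopic extension is spontaneous.

Since $B$ is scale invariant, polar coordinates for the quadratic form $U$ show that

$$
U\text{ is independent of }\mathbf x/\sqrt U,\qquad \langle U\rangle=\operatorname{Var}U=\tfrac32(N-1). \tag{3}
$$

Scaling identities of this kind are standard [11].

### 2.2 Observables

With $\bar{\mathbf x}$ the centre of mass, the shape tensor and the mean normal are

$$
I_{ij}=\frac1{3N}\sum_\sigma(\mathbf x_\sigma-\bar{\mathbf x})_i(\mathbf x_\sigma-\bar{\mathbf x})_j,\qquad
\mathbf m=\frac1{N_t}\sum_a\mathbf n_a .
$$

The eigenvalues of $I$ are $\lambda_1\ge\lambda_2\ge\lambda_3$, and $R_g^2=\langle\operatorname{tr}I\rangle\sim L^{2\nu}$. The quantity $\langle|\mathbf m|^2\rangle$ is the normal–normal correlation averaged over all pairs.

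Let $\Delta\ge0$ be the graph Laplacian of the mesh, so that $S=(\mathbf x,\Delta\mathbf x)$. Let $\Delta^*$ be the Laplacian of the dual graph of triangles, whose diameter is at most $4L$. Numbering eigenvalues upwards from $k=0$, we have

$$
ck/N\le \operatorname{eig}_k\Delta\le Ck/N,\qquad \operatorname{eig}_k\Delta^*\ge ck/N. \tag{4}
$$

Both bounds follow by comparison with the square grid, whose spectrum is explicit. The form of $\Delta$ lies between one and three times the grid form. The form of $\Delta^*$ controls the grid form of the cell averages plus the squared differences within cells.

### 2.3 Free Energy

Let $Z_L^+\ge Z_L$ be the partition function with $P$ replaced by $A$ in (1).

**Lemma 1.** *The limits $p=\lim N^{-1}\log Z_L$ and $p^+=\lim N^{-1}\log Z_L^+$ exist and are finite. For every $r\ge2$,*

$$
p^+\le r^{-2}\left(\log Z_r^++3\right). \tag{5}
$$

*Proof.* Take $j=\lfloor L/r\rfloor^2$ disjoint blocks of $r\times r$ nodes. Call a link or triangle *external* if it lies in no single block.

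An external triangle has at least two external links, and its area is at most a quarter of the sum of their squared lengths. The total external area is thus at most $S_{\rm ext}/2$, where $S_{\rm ext}$ is the energy of the external springs. After dropping the bending terms not contained in a block, the weight is at most $e^{-S_{\rm ext}/2}$ times the product of the block weights.

Keep only a tree of external springs joining the blocks and the leftover nodes. Integration gives

$$
Z_L^+\le (Z_r^+)^j\,(2\pi)^{3(j+N-jr^2)/2}.
$$

This proves (5) for the upper limit in $L$. Taking the lower limit in $r$ shows that the limit exists. The same argument applies to $Z_L$, and finiteness follows from $Z_L\ge c^Ne^{-6\kappa N}$. ∎

## 3 Crumpling Transition

We first show that the frame tension alone cannot open the membrane.

**Theorem 1.** *There is $\kappa_0>0$ such that, for $0\le\kappa\le\kappa_0$, $0\le\tau\le1$ and all large $L$,*

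$$
c\log L\le R_g^2\le C\log L,\qquad 0\le\langle P\rangle\le CL,\qquad \langle|\mathbf m|\rangle\le CL^{-1/2}.
$$

*In particular $p(\kappa,\tau)=p(\kappa,0)$.*

The bending energy is neither convex nor continuous. Following an idea of Cotar, Deuschel and Müller [16], we restore convexity by integrating out part of the Gaussian field.

### 3.1 Radius of Gyration

Work on the space $\bar{\mathbf x}=0$ and write $U=\frac12(\mathbf x,M\mathbf x)$. By (2), $\Delta\le M\le3\Delta\le36$. Put $s=1/72$ and $R=1-sM$, so that

$$
\tfrac12\le R\le1,\qquad M^{-1}=RM^{-1}+s.
$$

Up to a translation, the Gaussian field of weight $e^{-U}$ is then $\mathbf x=\mathbf y+\boldsymbol\xi$. Here $\mathbf y$ has covariance $RM^{-1}$, and $\boldsymbol\xi$ is independent of $\mathbf y$, with independent Gaussian components of variance $s$. For a unit vector $\mathbf e$ define

$$
e^{-V_\gamma(\mathbf y)}=\mathbb E_{\boldsymbol\xi}\exp\big[-\kappa B(\mathbf y+\boldsymbol\xi)+\gamma N_t\,\mathbf e\cdot\mathbf m(\mathbf y+\boldsymbol\xi)\big].
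$$

**Lemma 2.** *There are $\kappa_0,\gamma_0>0$ such that, for $\kappa\le\kappa_0$ and complex $|\gamma|\le\gamma_0$, the function $V_\gamma$ is smooth in $\mathbf y$ and analytic in $\gamma$. For all $\mathbf y$ and all directions $\mathbf v$,*

$$
|V_\gamma|\le N,\qquad |\partial_{\mathbf v}V_\gamma|\le\sqrt{N S(\mathbf v)},\qquad |\partial_{\mathbf v}^2V_\gamma|\le\tfrac12S(\mathbf v).
$$

The proof is in Appendix A.

Weight the joint law of $\mathbf x$ and $\mathbf y$ by $e^{-\kappa B(\mathbf x)}$. Then $\mathbf x$ has the law (1), and $\mathbf y$ has density proportional to $e^{-W}$, where

$$
W=\tfrac12(\mathbf y,MR^{-1}\mathbf y)+V_0(\mathbf y),\qquad \tfrac12\Delta\le W''\le7\Delta .
$$

Both fields have mean zero by symmetry. Denote their covariances by $\Gamma_x$ and $\Gamma_y$. The Cramér–Rao and Brascamp–Lieb [17] inequalities state that $\langle W''\rangle^{-1}\le\Gamma_y\le\langle (W'')^{-1}\rangle$. Therefore

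$$
\tfrac17\Delta^{-1}\le\Gamma_y\le2\Delta^{-1}\le6M^{-1}.
$$

The weight depends only on $\mathbf x$, so the law of $\mathbf y$ given $\mathbf x$ is still Gaussian, with mean $R\mathbf x$ and covariance $sR$. Thus $\Gamma_y=R\Gamma_xR+sR$. Since $R$ commutes with $M$,

$$
\Gamma_x\le24M^{-1}\le24\Delta^{-1},\qquad
\operatorname{tr}\Gamma_x\ge\tfrac17\operatorname{tr}\Delta^{-1}-3sN. \tag{6}
$$

By (4), $\operatorname{tr}\Delta^{-1}$ is of order $N\log L$. This proves the bounds on $R_g^2=\operatorname{tr}\Gamma_x/3N$.

### 3.2 Projected Area and Normals

The quadratic form $P$ involves two coordinates of fewer than $4L$ nodes, so its rank is at most $8L$. Together with $|P|\le S$ and (6), this gives $\langle P\rangle\le24\cdot8L$.

At $\tau=0$ rotational invariance gives $\langle P\rangle_0=0$, and $\partial_\tau\langle P\rangle=\operatorname{Var}P\ge0$. Hence $\langle P\rangle\ge0$. Integrating $\partial_\tau\log Z_L=\langle P\rangle$ shows that $p$ does not depend on $\tau$.

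For the normals, first take $\tau=0$. Lemma 2 and Cauchy's estimate give

$$
V_\gamma-V_0=\gamma F+O(\gamma^2N),\qquad |\gamma|\le\gamma_0/2,
$$

where $F$ has Lipschitz constant $C\sqrt N$ in the norm $\sqrt S$. Rotational invariance gives $\langle F\rangle_0=-N_t\langle\mathbf e\cdot\mathbf m\rangle_0=0$.

When $W''\ge\frac12\Delta$, a centred function $f$ with Lipschitz constant $k$ in this norm satisfies $\langle e^f\rangle\le e^{k^2}$ [18]. For real $|\gamma|\le\gamma_0/2$ we obtain

$$
\langle e^{\gamma N_t\mathbf e\cdot\mathbf m}\rangle_0=\langle e^{V_0-V_\gamma}\rangle_0\le e^{C\gamma^2N}.
$$

The relative entropy of the measure at $\tau$ with respect to that at $0$ is $\tau\langle P\rangle_\tau-\log\langle e^{\tau P}\rangle_0\le CL$. The entropy inequality then gives

$$
\gamma N_t\langle|\mathbf e\cdot\mathbf m|\rangle_\tau\le CL+\log2+C\gamma^2N .
$$

Taking $\gamma=L^{-1/2}$ completes the proof of Theorem 1. ∎

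## 4 Flat Phase

Our main result is the following.

**Theorem 2.** *There are absolute constants $a_0,c,C>0$ with the following property. For every $\tau\in(0,1]$ and $\varepsilon>0$ there are $\kappa_1<\infty$ and $b>0$ such that, for each $\kappa\ge\kappa_1$ and all sufficiently large $L$, with probability at least $1-e^{-bN}$,*

$$
\begin{gathered}
2a_0N\le P\le CN,\qquad \mathbf m\cdot\hat z\ge1-\varepsilon,\\
cL^2\le\lambda_2\le\lambda_1\le CL^2,\qquad \lambda_3\le\varepsilon L^2 .
\end{gathered}\tag{7}
$$

*Moreover $R_g$ is of order $L$, so $\nu=1$.*

The threshold $\kappa_1$ does not depend on $L$. The lower bounds on size do not deteriorate as $\tau\to0$, so the lattice spacing is produced by the membrane and not by the load.

The first ingredient says that triangles do not collapse, uniformly in $\kappa$. Set

$$
\Phi=\tfrac1{10}S+\tfrac12\kappa B+\tfrac14\sum_a\log^+(1/A_a).
$$

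**Lemma 3.** *For $\kappa\ge1$ and $0\le\tau\le1$,*

$$
Z_L\ge c^N\kappa^{-(N-1)/2},\qquad \langle e^\Phi\rangle\le\kappa\,C^N .
$$

*Consequently there is an absolute constant $C_1$ such that $\Phi\le C_1N$ with probability at least $1-e^{-N}$ whenever $N\ge\log\kappa$.*

The proof is in Appendix B. This estimate still permits the sheet to fold on long scales. To exclude that we need the large-$\kappa$ free energy with an error tending to zero.

### 4.1 The Planar Limit

Write $\mathbf x=(\mathbf r,h)$ with $\mathbf r\in\mathbb R^2$. Let $\Omega$ be the set of planar configurations $\mathbf r$ in which every triangle is positively oriented. For $\mathbf r\in\Omega$, let $\mathbf g_a$ be the slope of $h$ over the projected triangle $a$. It is linear in $h$. Define

$$
Q_{\mathbf r}(h)=\sum_{\langle ab\rangle}|\mathbf g_a-\mathbf g_b|^2 .
$$

The normal $\mathbf n_a$ points along $\mathbf v_a=(-\mathbf g_a,1)$, and

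$$
|\mathbf g_a-\mathbf g_b|^2=(|\mathbf v_a|-|\mathbf v_b|)^2+|\mathbf v_a||\mathbf v_b|\,|\mathbf n_a-\mathbf n_b|^2 .
$$

If all slopes are at most $\vartheta$, the first term on the right is at most $\vartheta^2|\mathbf g_a-\mathbf g_b|^2$, and $|\mathbf v_a||\mathbf v_b|\le1+\vartheta^2$. Thus on $\Omega$,

$$
B\le\tfrac12Q_{\mathbf r}(h)\ \text{ always},\qquad
B\ge\tfrac12(1-2\vartheta^2)Q_{\mathbf r}(h)\ \text{ if }\max_a|\mathbf g_a|\le\vartheta. \tag{8}
$$

These inequalities hold however thin the triangles are.

Let $o$ be the triangle containing the pinned node. The partition function of the limiting planar network is

$$
Y_L(\tau)=\int_\Omega[d\mathbf r]\int[dh]\,e^{-U(\mathbf r)-\frac12Q_{\mathbf r}(h)-\frac12|\mathbf g_o|^2},\qquad q_L=N^{-1}\log Y_L .
$$

For positive $\alpha_1,\alpha_2,\alpha_3$ we have the exact scaling law

$$
\int_\Omega[d\mathbf r]\int[dh]\,e^{-\alpha_1U(\mathbf r)-\frac{\alpha_2}2Q_{\mathbf r}(h)-\frac{\alpha_3}2|\mathbf g_o|^2}
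=\alpha_1^{-3(N-1)/2}\alpha_2^{-(N-3)/2}\alpha_3^{-1}\,Y_L. \tag{9}
$$

The first factor comes from rescaling $\mathbf r$ and $h$ together, which preserves slopes. For the other two, write $h=h'+\mathbf g_o\cdot\mathbf r$. Then $h'$ vanishes on $o$, and $Q_{\mathbf r}$ depends only on the $N-3$ remaining values of $h'$.

**Proposition 4.** *For $0\le\tau\le1$ the limit $q(\tau)=\lim_Lq_L$ exists and is finite, and*

$$
\lim_{\kappa\to\infty}\big[p(\kappa,\tau)+\tfrac12\log\kappa\big]=\lim_{\kappa\to\infty}\big[p^+(\kappa,\tau)+\tfrac12\log\kappa\big]=q(\tau).
$$

*Proof.* We show that, for large $\kappa$ and $r=\lfloor\kappa^{1/6}\rfloor$,

$$
\limsup_Lq_L-C\kappa^{-1/4}\le p+\tfrac12\log\kappa\le p^++\tfrac12\log\kappa\le q_r+C\kappa^{-1/4}. \tag{10}
$$

As $\kappa$ grows, $r$ runs through all large integers. Hence (10) gives $\limsup q_L\le\liminf q_L$, and with it the stated limits. The first inequality gives $q<\infty$, and the last one together with Lemma 3 gives $q>-\infty$.

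*Lower bound.* Restrict $Z_L$ to $\mathbf r\in\Omega$. We have $U(\mathbf x)=U(\mathbf r)+S(h)$. Let $w_a$ be the sum of the squared sides of the projected triangle $a$. Then

$$
S(h)\le\sum_aw_a|\mathbf g_a|^2,\qquad \sum_aw_a\le2S(\mathbf r)\le4U(\mathbf r).
$$

Use (8), rescale $h$ by $\kappa^{-1/2}$, and insert the factor $e^{-|\mathbf g_o|^2/2}\le1$. This gives

$$
Z_L\ge\kappa^{-(N-1)/2}\int_\Omega[d\mathbf r]\,e^{-U(\mathbf r)}\int[dh]\,e^{-\frac12(\mathbf g,T\mathbf g)}\,e^{-(\mathbf g,w\mathbf g)/\kappa}. \tag{11}
$$

Here $w=\operatorname{diag}(w_a)$, and $T$ is the $N_t\times N_t$ matrix $\Delta^*$ with $1$ added to its $(o,o)$ entry. Note that $T$ does not depend on $\mathbf r$.

Fix $\mathbf r$. The slope fields that come from a height function form a linear subspace. Under the first factor of the inner integral, $\mathbf g$ is therefore a two-component Gaussian of covariance $T^{-1}$ conditioned on that subspace. Conditioning lowers the covariance, so the mean of the second factor is at least

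$$
\det\!\big(1+2\kappa^{-1}w^{1/2}T^{-1}w^{1/2}\big)^{-1}=\frac{\det T}{\det(T+2w/\kappa)} .
$$

Put $\mu=\kappa^{-1/2}$. Monotonicity and concavity of $\log\det$ give

$$
\log\det(T+2w/\kappa)\le\log\det(T+\mu)+\frac{2\operatorname{tr}w}{\kappa\mu}\le\log\det(T+\mu)+8\mu U(\mathbf r).
$$

Summing along a dual path from $o$ gives $f_a^2\le(4L+1)(f,Tf)$ for any $f$. The lowest eigenvalue of $T$ is thus at least $cL^{-3}$. The others are bounded below by (4). Using $\log(1+t)\le\sqrt t$,

$$
\log\frac{\det(T+\mu)}{\det T}\le C\log L+C\sum_{k=1}^{N_t}\sqrt{\mu N/k}\le C\log L+C\kappa^{-1/4}N .
$$

Insert these bounds in (11) and apply (9) with $\alpha_1=1+8\mu$:

$$
Z_L\ge\kappa^{-(N-1)/2}L^{-C}e^{-C\kappa^{-1/4}N}(1+8\mu)^{-3N/2}\,Y_L .
$$

This proves the first inequality in (10).

*Upper bound.* Consider a single block of $n=r^2$ nodes. By (2), configurations with $\kappa B>n\log\kappa$ contribute at most $(C/\kappa)^n$ to $Z_r^+$. By Lemma 3 this is less than $Z_r^+/2$ for large $\kappa$.

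For the remaining configurations, set $\delta=\kappa^{-1/8}$ and sum along a dual path:

$$
|\mathbf n_a-\mathbf n_o|^2\le8rB\le8\kappa^{-1/2}\log\kappa\le\delta^2 .
$$

Both the weight in $Z_r^+$ and the restriction on $B$ are rotationally invariant. Requiring $|\mathbf n_o-\hat z|\le\delta$ therefore retains exactly a fraction $\delta^2/4$ of the restricted integral.

All normals are now within $2\delta$ of $\hat z$. Hence $\mathbf r\in\Omega$, every slope is at most $3\delta$, and $A\le(1+9\delta^2)P$. Since $P\le U(\mathbf r)$, (8) gives

$$
S-\tau A+\kappa B\ge(1-9\delta^2)U(\mathbf r)+\tfrac\kappa2(1-18\delta^2)Q_{\mathbf r}(h).
$$

Also $2e^{-|\mathbf g_o|^2/2}\ge1$ on this set. Applying (9),

$$
Z_r^+\le16\,\delta^{-2}(1-9\delta^2)^{-3n/2}\big[\kappa(1-18\delta^2)\big]^{-(n-3)/2}\,Y_r .
$$

By (5),

$$
p^++\tfrac12\log\kappa\le q_r+C\delta^2+Cn^{-1}\log\kappa\le q_r+C\kappa^{-1/4},
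$$

which completes (10). ∎

### 4.2 Shape Tensor

The area hidden by tilting and folding is

$$
D=A-P=\sum_aA_a(1-\mathbf n_a\cdot\hat z)\ge0 .
$$

The next lemma is deterministic. It converts a small hidden area into a macroscopic shape.

**Lemma 5.** *For every $\Phi_0$ there are $a_0,\beta_0,c,C>0$, depending only on $\Phi_0$, such that the following holds for all $L$ above an absolute constant. If $\Phi\le\Phi_0N$ and $D\le\beta N$ with $0<\beta\le\beta_0$, then (7) holds with $\varepsilon=C/\log(1/\beta)$.*

*Proof.* We have $S\le10\Phi_0N$. This gives $P\le CN$ by (2) and $\lambda_1\le\operatorname{tr}I\le CS\le CL^2$ by (4).

*Area and normals.* For $\alpha<1$, at most $4\Phi_0N/\log(1/\alpha)$ triangles have area below $\alpha$. Fix $\alpha_0$ so that at most a tenth of the triangles have area below $\alpha_0$. Then $A\ge\alpha_0N$, and $P\ge\alpha_0N/2$ if $\beta_0$ is small. We take $a_0=\alpha_0/4$.

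Splitting the triangles at area $\sqrt\beta$ gives

$$
N_t(1-\mathbf m\cdot\hat z)\le\frac{16\Phi_0N}{\log(1/\beta)}+\frac D{\sqrt\beta}\le\frac{CN}{\log(1/\beta)} . \tag{12}
$$

*Two large eigenvalues.* Extend $\mathbf x$ linearly over each triangle of the square $[0,L-1]^2$. For a horizontal unit vector $\mathbf e$, let

$$
u=\mathbf e\cdot(\mathbf x-\bar{\mathbf x}),\qquad v=(\hat z\times\mathbf e)\cdot\mathbf x .
$$

The Jacobian $J=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$ equals $2A_a\mathbf n_a\cdot\hat z$ on triangle $a$.

Choose $0\le\psi\le1$ with $|\nabla\psi|\le C/L$, vanishing on the boundary and equal to $1$ on the concentric square of half the side. That square contains at least a fifth of the triangles, so for small $\beta_0$,

$$
\int\psi J\ge\tfrac1{10}\alpha_0N_t-D\ge cN .
$$

On the other hand, integration by parts and $\|\nabla v\|_2^2\le S$ give

$$
\int\psi J=-\int u\,(\partial_1\psi\,\partial_2v-\partial_2\psi\,\partial_1v)\le\frac CL\,\|u\|_2\sqrt S\le C\|u\|_2 .
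$$

For piecewise linear functions, $\|u\|_2^2$ is comparable to $\sum_\sigma u_\sigma^2$. Hence $\mathbf e\cdot I\mathbf e\ge cL^2$ for every horizontal $\mathbf e$. The min–max principle gives $\lambda_2\ge cL^2$.

*One small eigenvalue.* A side $\mathbf t$ of triangle $a$ satisfies $|\mathbf t\cdot\hat z|\le|\mathbf t|\,|\mathbf n_a-\hat z|$. By the Cauchy–Schwarz inequality,

$$
\|\nabla h\|_1^2\le CS\,N_t(1-\mathbf m\cdot\hat z).
$$

The Sobolev–Poincaré inequality on a square, $\min_k\|h-k\|_2\le C\|\nabla h\|_1$, has a constant independent of the side. Therefore $\lambda_3\le I_{33}\le CL^2(1-\mathbf m\cdot\hat z)$, and (12) finishes the proof. ∎

*Proof of Theorem 2.* Take $\Phi_0=C_1$, so that the constants of Lemma 5 are absolute. Choose $\beta\le\beta_0$ with $C/\log(1/\beta)\le\varepsilon$.

By Proposition 4 there is $\kappa_1\ge1$ such that $p^+-p\le\tau\beta/4$ for all $\kappa\ge\kappa_1$. For each such $\kappa$ and all large $L$,

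$$
\langle e^{\tau D}\rangle=Z_L^+/Z_L\le e^{\tau\beta N/2}.
$$

Thus $D>\beta N$ has probability at most $e^{-\tau\beta N/2}$. Lemmas 3 and 5 now give (7) with the stated probability.

Finally, (7) gives $R_g^2\ge cL^2$, while (2)–(4) give $R_g^2\le C\langle S\rangle\le CL^2$. ∎

### 4.3 Elastic Constants

At tension $t$, the projected area per node and the area modulus are

$$
a(t)=\frac{\langle P\rangle_t}N,\qquad K(t)=\frac{a(t)}{a'(t)}=\frac{\langle P\rangle_t}{\operatorname{Var}_tP}.
$$

**Corollary 6.** *Let $0<\tau\le\frac12$. For all sufficiently large $\kappa$, and then all large $L$, we have on $\tau\le t\le1$*

$$
a_0\le a(t)\le\frac3{4\sqrt3-2t},\qquad K(t)\le\frac3{2a_0},\qquad \int_\tau^1\frac{dt}{K(t)}\le\log\frac1{a_0}.
$$

*In particular, the harmonic mean of $K$ over $[\tau,1]$ lies between two positive absolute constants.*

*Proof.* By (2) and (3), $\langle P^2\rangle\le CN^2$, so the exceptional event in Theorem 2 contributes $o(N)$ to $\langle P\rangle$. Hence $a(\tau)\ge a_0$, and $a$ is increasing. The upper bound on $a$ follows from $U\ge(2\sqrt3-t)P$ and (3).

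The ratio $P/U$ is independent of $U$, so

$$
\operatorname{Var}P\ge\langle P/U\rangle^2\operatorname{Var}U=\frac{2\langle P\rangle^2}{3(N-1)} .
$$

This gives $K\le3/(2a)$. The integral of $1/K$ equals $\log[a(1)/a(\tau)]$, and $a(1)<1$. ∎

This is a precise form of the dynamical generation of elasticity proposed in [10]. At small $\kappa$ the same loads give $a(t)\le C/L$. Theorem 2 also gives rigidity against large changes of shape: shearing the sheet towards a tube, so that $\lambda_2<cL^2$, costs a free energy proportional to $N$.

**Corollary 7.** *Let $\tau_c(\kappa)$ be the supremum of the $\tau\in[0,1]$ with $p(\kappa,\tau)=p(\kappa,0)$. Then $\tau_c=1$ for $\kappa\le\kappa_0$, and $\tau_c\to0$ as $\kappa\to\infty$. For every $\tau\in[0,1]$, with at most one exception, $p(\cdot,\tau)$ fails to be analytic at some finite $\kappa>0$.*

*Proof.* Let $0\le\tau'<\tau\le1$. The difference $p(\kappa,\tau)-p(\kappa,\tau')$ vanishes for $\kappa\le\kappa_0$ by Theorem 1. It is positive for large $\kappa$ by Corollary 6. This proves the claims about $\tau_c$, and shows that the two functions of $\kappa$ cannot both be analytic. ∎

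### 4.4 Correlations in the Flat Phase

Let $G(\mathbf d)$ be the average of $\langle\mathbf n_a\cdot\mathbf n_{a+\mathbf d}\rangle$ over all pairs of triangles related by the lattice translation $\mathbf d$. If both components of $\mathbf d$ are at most $L/2$ in modulus, there are at least $cN_t$ such pairs. Since

$$
1-\mathbf n_a\cdot\mathbf n_b\le2(1-\mathbf n_a\cdot\hat z)+2(1-\mathbf n_b\cdot\hat z),
$$

Theorem 2 gives $G(\mathbf d)\ge1-C\varepsilon$, uniformly in $\mathbf d$ and in large $L$. The correlation thus stays bounded away from zero out to macroscopic distances, as the fits in [10] suggested.

### 4.5 Zero Tension

Two consequences hold in exactly the ensemble of [10].

First, the free-energy cost per node of being macroscopically flat tends to zero as $\kappa\to\infty$. Let $E$ be the event (7). Since $Z_L(\kappa,\tau)\ge Z_L(\kappa,0)$,

$$
\operatorname{Prob}_0(E)\ge\langle\mathbf 1_E\,e^{-\tau P}\rangle_\tau\ge\tfrac12e^{-C\tau N}
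$$

for $\kappa\ge\kappa_1(\tau,\varepsilon)$ and large $L$. Here $\tau>0$ is arbitrary. For $\kappa\le\kappa_0$, by contrast, Theorem 1 gives $\langle e^P\rangle_0\le e^{CL}$, and so $\operatorname{Prob}_0(E)\le e^{-2a_0N+CL}$.

Second, the free membrane is extended on all scales $\ell$ with $C\le\ell\le c\kappa^{1/3}$. Take $L\ge\ell$ with $N\ge\log\kappa$, and cut out $\lfloor L/\ell\rfloor^2$ blocks of side $\ell$. By Lemma 3, with probability at least $1-e^{-N}$, nine tenths of them have $\Phi\le40C_1\ell^2$.

In such a block, $|\mathbf n_a-\mathbf n_b|^2\le8\ell B\le C\ell^3/\kappa$ for all pairs of triangles. Lemma 5 applies with $\hat z$ chosen along one of these normals and $\beta=C\ell^3/\kappa$. The block therefore has two shape eigenvalues of order $\ell^2$.

## 5 Conclusions

We have proved that Gaussian springs of zero rest length, with a normal–normal bending energy, have both a crumpled and a flat phase in three dimensions under any frame tension $0<\tau\le1$. The flat phase occurs at finite rigidity in the thermodynamic limit. It has $\nu=1$, ordered normals, and an area per node that stays of order one however weak the tension is.

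The theorem does not cover everything inferred numerically in [10]. We have no rate for the convergence $q_L\to q$, so $\kappa_1$ is not explicit, and we have not shown that it stays bounded as $\tau\to0$. Long-range order for the untensioned membrane at fixed $\kappa$ therefore remains open. We also do not prove that the linear shear modulus is positive, and we obtain no values for $\zeta$, $\eta$ or $\eta_u$.

## Appendix A: Proof of Lemma 2

Write the exponent in the definition of $V_\gamma$ as $\sum_aE_a$, where

$$
E_a=\gamma\,\mathbf e\cdot\mathbf n_a-\frac\kappa2\sum_{b\sim a}(1-\mathbf n_a\cdot\mathbf n_b).
$$

Each $E_a$ depends on at most six nodes, which we call its support. With $\kappa_0=\omega/6$ and $\gamma_0=\omega/2$ we have $|E_a|\le\omega$. The number $\omega\le1$ is fixed below.

A *polymer* $X$ is a non-empty set of triangles connected through overlapping supports. Two polymers are incompatible, written $X\not\sim X'$, if their supports meet. The $\boldsymbol\xi_\sigma$ are independent, so $e^{-V_\gamma}$ is the partition function of compatible polymers with activities

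$$
k_X(\mathbf y)=\mathbb E_{\boldsymbol\xi}\prod_{a\in X}\big(e^{E_a(\mathbf y+\boldsymbol\xi)}-1\big).
$$

Being a Gaussian convolution, $k_X$ extends to an entire function of $\mathbf y$. An imaginary shift of size at most $\sqrt s$ at one node increases the modulus of the Gaussian kernel by at most $e^{1/2}$. Hence

$$
|k_X|\le(2e^3\omega)^{|X|}\qquad\text{when all }|\operatorname{Im}\mathbf y_\sigma|\le\sqrt s. \tag{13}
$$

We use the Kotecký–Preiss criterion [19] in the following form. Suppose that non-negative weights $\bar k$ satisfy

$$
\sum_{X'\not\sim X}\bar k_{X'}e^{|X'|}\le|X|\qquad\text{for every }X.
$$

Then for $|k|\le\bar k$ the logarithm of the partition function is the absolutely convergent sum, over clusters, of Ursell coefficients times products of activities. With activities $\bar k$, the absolute sum over clusters incompatible with $X$ is at most $|X|$.

At most $C^j$ polymers of size $j$ contain a given triangle. The criterion therefore holds for $\bar k_X=\theta^{|X|}$ with a small absolute $\theta$.

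Write $V_\gamma=\sum_{\mathcal C}V_{\mathcal C}$, and let $\|\mathcal C\|$ be the total size of the polymers in the cluster $\mathcal C$. Relative to $\bar k$, (13) gains a factor $(2e^3\omega/\theta)^{\|\mathcal C\|}$. For small $\omega$ and every node $\sigma$ it follows that

$$
\sum_{\mathcal C:\ \sigma\in\operatorname{supp}\mathcal C}\|\mathcal C\|\,\sup|V_{\mathcal C}|\le C\omega, \tag{14}
$$

where the supremum is over the complex domain in (13) and over $|\gamma|\le\gamma_0$.

Each $V_{\mathcal C}$ is translation invariant. When differentiating along $\mathbf v$, we may therefore subtract from $\mathbf v$ its value at one node of the support. The support is connected by links and has at most $6\|\mathcal C\|$ nodes. After the subtraction, with sums over the links in the support,

$$
\max|\mathbf v_\sigma|\le\sum|\mathbf v_\sigma-\mathbf v_{\sigma'}|,\qquad
\max|\mathbf v_\sigma|^2\le6\|\mathcal C\|\sum|\mathbf v_\sigma-\mathbf v_{\sigma'}|^2 .
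$$

Apply Cauchy's estimate to $t\mapsto V_{\mathcal C}(\mathbf y+t\mathbf v)$ on the disc $|t|\le\sqrt s/\max|\mathbf v_\sigma|$, and sum using (14). The result is

$$
|V_\gamma|\le C\omega N,\qquad|\partial_{\mathbf v}V_\gamma|\le C\omega\sqrt{NS(\mathbf v)},\qquad|\partial_{\mathbf v}^2V_\gamma|\le C\omega S(\mathbf v).
$$

Choosing $\omega$ small proves the lemma. ∎

## Appendix B: Proof of Lemma 3

*Lower bound on $Z_L$.* Keep each $\mathbf r_\sigma$ within $1/10$ of its place in a positively oriented equilateral lattice of unit spacing, and keep $|h_\sigma|\le\kappa^{-1/2}$. Then $\mathbf r\in\Omega$ and all slopes are $O(\kappa^{-1/2})$, so $\mathcal H\le CN$ by (8). This set has volume at least $c^N\kappa^{-(N-1)/2}$.

*Exponential moment.* A half turn of the mesh preserves $\mathcal H$ and exchanges upper and lower triangles. Put $f(t)=\max(1,t^{-1/2})$. By the Cauchy–Schwarz inequality and (2),

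$$
Z_L\langle e^\Phi\rangle\le\int[d\mathbf x]\,e^{-S/2-\kappa B/2}\prod_{a\ \rm upper}f(A_a). \tag{15}
$$

If an upper triangle has a diagonal side of length $d_a$ and height $\rho_a$ above that side, then $f(A_a)\le\sqrt2f(d_a)f(\rho_a)$.

Order the first two rows of nodes as $(0,0),(1,0),(0,1),(1,1),(2,0),(2,1),(3,0),\dots$, and then take the remaining rows in turn from left to right. To each node after the first three, assign a triangle of which it is the apex:

- to $(i,j)$ with $i,j\ge1$, the upper triangle of cell $(i-1,j-1)$;
- to $(i,0)$ with $i\ge2$, the lower triangle of cell $(i-1,0)$;
- to $(0,j)$ with $j\ge2$, the lower triangle of cell $(0,j-1)$.

Cells are labelled by their lower left corner. In each case the base is shared with a triangle made of earlier nodes.

For each such node $\sigma$, keep the bending term across its base and one spring joining it to an end of the base. Also keep the two springs at the pinned node. Drop all other spring and bending terms from (15).

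Assign $f(\rho_a)$ to the apex of $a$, and $f(d_a)$ to the later end of the diagonal. A node receives at most two factors of the second kind. They have the form $f(|\mathbf x_\sigma-\mathbf x'|)$, where $\mathbf x'$ is the position of an earlier node.

Now integrate over the nodes in reverse order. Use cylindrical coordinates $(t,\rho,\theta)$ about the base, centred at the end carrying the retained spring. Measure $\theta$ from the flat continuation of the adjacent triangle, so that the bending term is $1-\cos\theta$. Each node contributes at most

$$
\sqrt2\int_{-\pi}^{\pi}d\theta\,e^{-\kappa(1-\cos\theta)/2}\int dt\,d\rho\ \rho f(\rho)\,e^{-(t^2+\rho^2)/2}\,f(|\mathbf x_\sigma-\mathbf x'|)\,f(|\mathbf x_\sigma-\mathbf x''|).
$$

Here $\rho f(\rho)\le1+\rho$. The product of the last two factors is at most $1+|\mathbf x_\sigma-\mathbf x'|^{-1}+|\mathbf x_\sigma-\mathbf x''|^{-1}$, which is locally integrable on a plane, uniformly in $\mathbf x'$ and $\mathbf x''$. The inner integral is thus bounded by a constant, and the node contributes at most $C\kappa^{-1/2}$.

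The nodes $(1,0)$ and $(0,1)$ contribute a constant. The right side of (15) is therefore at most $C^N\kappa^{-(N-3)/2}$. Dividing by the lower bound on $Z_L$ gives $\langle e^\Phi\rangle\le\kappa C^N$. The last assertion of the lemma is Markov's inequality. ∎
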